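\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eq}{\approx}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\lgc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mdl}{\models_{\V}}
\newcommand{\Di}{\Diamond}
\newcommand{\Fr}{\mathfrak{F}}

\title{Coherence and Local Tabularity in Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variety is coherent if finite presentability passes to finitely generated subalgebras. Kowalski and Metcalfe proved that coherence fails for countably canonical modal logics admitting finite chains. We prove that a coherent logic whose countable algebras embed into countably complete ones is weakly transitive and of finite height. Hence a canonical or strongly complete extension of \lgc{K4}, or the logic of a universal Horn class of frames, is coherent if and only if it is locally tabular. With no completeness assumption, we prove the same equivalence for transitive logics of finite width, which settles the case of \lgc{S4.3Grz}, and show that \lgc{S4.2Grz} is the greatest coherent extension of \lgc{S4} that is not locally tabular.
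\end{abstract}

\section{Introduction}

Coherence of a variety means that a finitely generated subalgebra of a finitely presented algebra always has a finite presentation of its own. Wheeler~\cite{Whe76} showed this to be necessary for the existence of a model completion. Kowalski and Metcalfe~\cite{KM19} identified it as the property that, together with deductive interpolation, yields the right uniform deductive interpolation of~\cite{vGMT17}. Locally finite varieties are trivially coherent, so the question is which other varieties are. In modal logic, examples are supplied by the uniform interpolation theorems for \lgc{GL}~\cite{Sha93}, \lgc{S4Grz}~\cite{Vis96}, and \lgc{S4.2Grz}~\cite{Mak14}.

On the negative side, Ghilardi and Zawadowski showed that \lgc{S4} lacks uniform interpolation~\cite{GZ95}. They also ruled out model completions for \lgc{S4.3Grz} and for a family of transitive logics with the finite model property~\cite{GZ02}. Kowalski and Metcalfe proved that canonical coherent logics are weakly transitive~\cite{KM19}, and extended this in~\cite{KM18} to strongly Kripke complete logics. The main theorem of~\cite{KM18} states that a countably canonical logic is not coherent if it \emph{admits finite chains}, that is, if for each $n$ it has an $n$-element transitive frame whose reflexive closure is a linear order. These conditions are sufficient for the failure of coherence, but do not characterize it. In particular, coherence of \lgc{S4.3Grz} was left undecided in~\cite{KM18}.

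Here we weaken both hypotheses of that theorem. Canonicity is replaced by the requirement that countable algebras embed into algebras of the variety with countable meets, and finite chains are replaced by infinite height (Theorem~\ref{t:height}). The second change is optimal for transitive logics: under our completeness assumption, \emph{an extension of \lgc{K4} is coherent exactly when it is locally tabular}. This equivalence also holds for several non-transitive families (Theorem~\ref{t:main}).

We then drop completeness assumptions altogether and obtain three further results. Coherent extensions of \lgc{KB}, and more generally coherent cyclic logics, are weakly transitive (Theorem~\ref{t:cyclic}). A coherent logic admitting finite chains proves no axiom of bounded width, and a transitive logic of finite width is coherent only if it is locally tabular (Theorem~\ref{t:width} and Corollary~\ref{c:width}). Finally, a coherent extension of \lgc{S4} is either locally tabular or contained in \lgc{S4.2Grz}, and this bound is attained (Corollary~\ref{c:grz}).

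It is natural to conjecture that coherence and local tabularity coincide for \emph{all} canonical modal logics. We neither prove nor refute this. Our results reduce it to logics of finite height with non-locally tabular clusters, and an example shows that fixpoint iteration alone cannot handle these.

Section~\ref{s:proj} collects the facts about coherence that we need. Section~\ref{s:criterion} gives a criterion for arbitrary monotone terms in semilattice-ordered varieties. Section~\ref{s:modal} contains the results on modal logics.

\section{Coherence and Projections}\label{s:proj}

Let $\V$ be a variety in a countable signature containing a constant, and let $\m F(\bar x)$ be its free algebra over $\bar x$. We write $\Sigma\mdl\Delta$ if every assignment into a member of $\V$ that satisfies the equations in $\Sigma$ also satisfies those in $\Delta$. This relation is compact and is preserved by substitutions.

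Let $\Sigma(\bar x,\bar y)$ be a finite set of equations, where $\bar x$ and $\bar y$ are finite and disjoint. A \emph{projection} of $\Sigma$ onto $\bar y$ is a finite set of equations $\Delta(\bar y)$ such that, for every equation $\varepsilon(\bar y)$,
\[
\Sigma\mdl\varepsilon\iff\Delta\mdl\varepsilon .
\]
In particular, $\Sigma\mdl\Delta$.

\begin{theorem}[{\cite[Theorem~2.3]{KM19}}]\label{t:KM}
$\V$ is coherent if and only if every finite set $\Sigma(\bar x,\bar y)$ has a projection onto $\bar y$.
\end{theorem}

By the results quoted in the introduction, each failure of coherence below is also a failure of right uniform deductive interpolation and excludes a model completion.

In varieties with the congruence extension property, such as varieties of modal algebras, a projection is a test for solvability.

\begin{lemma}\label{l:ext}
Let $\V$ have the congruence extension property, and let $\Delta$ be a projection of $\Sigma(\bar x,\bar y)$ onto $\bar y$. If $\m A\in\V$ is generated by a tuple $\bar a$ satisfying $\Delta$, then $\m A$ is a subalgebra of some $\m B\in\V$ containing a tuple $\bar b$ such that $\bar b,\bar a$ satisfy $\Sigma$.
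\end{lemma}

\begin{proof}
Let $\m C$ and $\m D$ be the quotients of $\m F(\bar y)$ and $\m F(\bar x,\bar y)$ by the congruences generated by $\Delta$ and $\Sigma$, respectively. By the definition of a projection, the natural map $\m C\to\m D$ is an embedding. Let $\theta$ be the kernel of the surjection $\m C\to\m A$ sending $\bar y$ to $\bar a$. Extend $\theta$ to a congruence $\theta'$ of $\m D$ whose restriction to $\m C$ is $\theta$, and take $\m B=\m D/\theta'$.
\end{proof}

\section{A Criterion for Monotone Terms}\label{s:criterion}

Suppose that $\V$ has a term-definable meet-semilattice reduct. Call $\V$ \emph{countably completable} if every countable member of $\V$ embeds into a member of $\V$ in which all nonempty countable subsets have meets. The embedding need not preserve infinite meets, and the operations need not satisfy any continuity condition.

A term $t(x,\bar u)$ is \emph{increasing} if $\V\models x\le t(x,\bar u)$, and \emph{monotone} if it is order-preserving in $x$ throughout $\V$. Its iterates are $t^0(x,\bar u)=x$ and $t^{k+1}(x,\bar u)=t(t^k(x,\bar u),\bar u)$.

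The criteria of~\cite{KM18,KM19} require the iterates of $t$ to converge to a fixpoint in some extension. There this is verified using complete additivity or the behavior of $t$ in canonical extensions. We keep the finite system of equations from those papers, but obtain its solution from an infinite sequence of new variables, as in the usual proof that \lgc{GL} is not strongly complete. No verification for individual terms is then needed.

\begin{theorem}\label{t:general}
Let $\V$ be coherent and countably completable. For every increasing and monotone term $t(x,\bar u)$, there is $n\in\N$ such that $\V\models t^n(x,\bar u)\eq t^{n+1}(x,\bar u)$.
\end{theorem}

\begin{proof}
We suppress $\bar u$ in terms. Let $\Delta$ be a projection onto $y,z,\bar u$ of
\[
\Sigma=\{y\le x,\ x\le z,\ t(x)\le x\}.
\]
With new variables $x_0,x_1,\dots$, put
\[
\Gamma_n=\{x_0\le z\}\cup\{y\le x_i\mid i\le n\}\cup\{t(x_{i+1})\le x_i\mid i<n\},
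\qquad \Gamma=\bigcup_{n\in\N}\Gamma_n .
\]

We claim that $\Gamma\mdl\Delta$. Consider an assignment satisfying $\Gamma$. Its values generate a countable algebra, so we may assume that they lie in a member of $\V$ where $x:=\bigwedge_i x_i$ exists. Clearly $y\le x\le z$. By monotonicity, $t(x)\le t(x_{i+1})\le x_i$ for all $i$, and so $t(x)\le x$. Thus $\Sigma$ is satisfied, and therefore so is $\Delta$.

By compactness, $\Gamma_n\mdl\Delta$ for some $n$. Monotonicity also gives $\Sigma\mdl t^{n+1}(y)\le z$, so $\Delta\mdl t^{n+1}(y)\le z$. Hence
\[
\Gamma_n\mdl t^{n+1}(y)\le z .
\]
Substitute $t^{n-i}(y)$ for $x_i$ and $t^n(y)$ for $z$. Since $t$ is increasing, all members of $\Gamma_n$ become valid in $\V$. So $\V\models t^{n+1}(y)\le t^n(y)$, and the reverse inequality holds because $t$ is increasing.
\end{proof}

\section{Modal Logics}\label{s:modal}

A \emph{logic} is a normal unimodal logic $\lgc L$, and $\V_{\lgc L}$ is its variety of modal algebras. We identify formulas with terms, taking $\Di$ as primitive. We call $\lgc L$ coherent or countably completable if $\V_{\lgc L}$ is, and \emph{locally tabular} if $\V_{\lgc L}$ is locally finite. \emph{Frames} are Kripke frames $(W,R)$, and $w$ \emph{sees} $w'$ if $wRw'$. Standard background can be found in~\cite{CZ97}.

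Put $\Di^{\le n}x=\bigvee_{i\le n}\Di^i x$ and $\Box^{\le n}x=\neg\Di^{\le n}\neg x$. A logic is \emph{weakly transitive} if it contains $\Di^{n+1}p\to\Di^{\le n}p$ for some $n$. We then write $\Di^*$ and $\Box^*$ for $\Di^{\le n}$ and $\Box^{\le n}$. In the frames of the logic, and in its canonical frame, these are the modalities of the reflexive transitive closure $R^*$.

A \emph{strict chain} in a frame is a sequence of points $w_i$ such that $w_{i+1}R^*w_i$ holds and $w_iR^*w_{i+1}$ fails. The \emph{height} of the frame is the supremum of the numbers of points in its finite strict chains. Its \emph{clusters} are the classes of mutually reachable points, regarded as frames under the restriction of $R$. A logic has \emph{finite height} if it is weakly transitive and contains one of the formulas
\[
B_0=\bot,\qquad B_{h+1}=p_{h+1}\to\Box^*(\Di^*p_{h+1}\lor B_h).
\]
When $\Di^*$ corresponds to $R^*$, a frame validates $B_h$ exactly when its height is at most $h$.

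We use two theorems of Shapirovsky and Shehtman; see also~\cite{Sha25}. For extensions of \lgc{K4}, part (a) is due to Segerberg~\cite{Seg71} and Maksimova~\cite{Mak75}.

\begin{theorem}[\cite{SS16}]\label{t:SS}\leavevmode
\begin{enumerate}
\item[\rm(a)] A logic containing $\Di^{m+1}p\to\Di p\lor p$ for some $m\ge1$ is locally tabular if and only if it has finite height.
\item[\rm(b)] The logic of a class $\C$ of frames is locally tabular if and only if the heights of the frames in $\C$ have a finite bound and the logic of their clusters is locally tabular.
\end{enumerate}
\end{theorem}

\subsection{Countably Completable Logics}

A logic $\lgc L$ is \emph{countably canonical} if $\V_{\lgc L}$ contains the canonical extensions of its countable members. Such a logic is clearly countably completable. So is every strongly Kripke complete logic, since its countable algebras embed into complex algebras of its frames~\cite{Wol93}. The same is true of every logic whose variety is closed under MacNeille completions.

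\begin{theorem}\label{t:height}
Every coherent countably completable logic is weakly transitive and has finite height.
\end{theorem}

\begin{proof}
Weak transitivity is Theorem~\ref{t:general} for the term $x\lor\Di x$. Now apply that theorem to
\[
t(x,y)=x\lor\Box^*(y\lor x)\lor\Box^*(\neg y\lor x),
\]
obtaining $n$ such that $t^n\eq t^{n+1}$ is valid. It suffices to show that the canonical frame $(W,R)$ has height at most $n$, as $B_n$ is then a theorem.

Suppose that $w_0,\dots,w_n$ is a strict chain. For each $i<n$, there is a formula $\varphi_i$ such that $\Box^*\varphi_i$ holds at $w_i$ and $\varphi_i$ fails at $w_{i+1}$. Let $U_i$ be the truth set of $\bigvee_{j\le i}\Box^*\varphi_j$, and put $U_{-1}=\emptyset$ and $U_n=W$. The sets $U_i$ are increasing and closed under $R^*$, and $w_i\in U_i\setminus U_{i-1}$. Let $Y$ be the union of the sets $U_i\setminus U_{i-1}$ with $i$ even, and let $X_i=t^i(\emptyset,Y)$. All these sets are truth sets of formulas, so $X_n=X_{n+1}$.

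First, $U_{i-1}\subseteq X_i$ for all $i\le n+1$. Indeed, if $U_{i-1}\subseteq X_i$, then $U_i$ is contained in $Y\cup X_i$ or in $(W\setminus Y)\cup X_i$. As $U_i$ is closed under $R^*$, it follows that $U_i\subseteq X_{i+1}$.

Second, $w_j\notin X_i$ whenever $i\le j\le n$. This is clear for $i=0$. Suppose it holds for $i$, and let $j\ge i+1$. Then $w_j$ and $w_{j-1}$ are $R^*$-successors of $w_j$ outside $X_i$, and exactly one of them lies in $Y$. So $w_j\notin X_{i+1}$.

Hence $w_n\in X_{n+1}\setminus X_n$, a contradiction.
\end{proof}

A logic admitting finite chains cannot have finite height. Theorem~\ref{t:height} therefore contains both the main theorem of~\cite{KM18} and the result of that paper on strongly complete logics. For the following families, it yields a full description of the coherent logics.

\begin{theorem}\label{t:main}
Suppose that $\lgc L$ satisfies one of the following conditions:
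\begin{enumerate}
\item[\rm(i)] $\lgc L$ is countably completable and contains $\Di^{m+1}p\to\Di p\lor p$ for some $m\ge1$, as it does when it extends \lgc{K4};
\item[\rm(ii)] $\lgc L$ is countably completable and is the logic of a class of frames whose clusters have a locally tabular logic;
\item[\rm(iii)] $\lgc L$ is the logic of an elementary class $\C$ of frames closed under binary direct products, for example a universal Horn class.
\end{enumerate}
Then $\lgc L$ is coherent if and only if it is locally tabular.
\end{theorem}

\begin{proof}
Locally tabular logics are coherent, so assume that $\lgc L$ is coherent. Cases (i) and (ii) follow from Theorems~\ref{t:height} and~\ref{t:SS}. In case (iii), $\lgc L$ is canonical by Fine's theorem~\cite{Fin75}, so it is enough to show that the clusters of $\C$ have a locally tabular logic.

By Theorem~\ref{t:general}, the term $t(x,u)=x\lor(u\land\Di x)$ satisfies $t^n\eq t^{n+1}$ for some $n$. Let $w_0Rw_1R\cdots Rw_{n+1}$ be a path in a member of $\C$, and take $x=\{w_{n+1}\}$ and $u=\{w_0,\dots,w_{n+1}\}$. Then $w_0$ lies in $t^{n+1}(x,u)=t^n(x,u)$, so it is joined to $w_{n+1}$ within $u$ by a path of at most $n$ steps. Hence the original path satisfies one of the finitely many conditions
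\[
w_i=w_j\quad(i<j),\qquad\qquad w_iRw_j\quad(i+1<j).
\]
In fact, one of these conditions holds for all paths of $n+1$ steps in $\C$. Otherwise, choose a counterexample to each condition. The product of these paths is a path in a member of $\C$ that violates them all.

Fix such a condition, and let $d=j-i$. In a cluster with at least one edge, every path can be prolonged in both directions. So either $R^d$ is contained in the identity on all clusters, whence $R^{d+1}\subseteq R$ on them, or $d\ge2$ and $R^d\subseteq R$ on all clusters. Thus the logic of the clusters contains $\Di^{m+1}p\to\Di p$ for some $m\ge1$. Clusters have height~$1$, so this logic is locally tabular by Theorem~\ref{t:SS}(a).
\end{proof}

Consequently, a logic as in Theorem~\ref{t:main} has right uniform deductive interpolation if and only if it is locally tabular and has deductive interpolation. The logics \lgc{GL} and \lgc{S4Grz} show that countable completability cannot be omitted from (i) or (ii). The theorem is stronger than that of~\cite{KM18} even for canonical transitive logics.

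\begin{example}
Let $\gamma=\Di\top\land\Box\Di\top$, and let $\lgc L$ extend \lgc{K4} with
\[
(\gamma\land p)\to\Box p\qquad\text{and}\qquad\Di\Box\bot\to\Di\gamma .
\]
These are Sahlqvist axioms, so $\lgc L$ is canonical. A two-element chain refutes the first axiom if its top is reflexive, and the second otherwise. So $\lgc L$ does not admit finite chains. However, any finite chain placed below two incomparable final points, one reflexive and one irreflexive, gives a frame for $\lgc L$. By Theorem~\ref{t:height}, $\lgc L$ is not coherent.
\end{example}

\subsection{Cyclic Logics}

From now on we make no completeness assumption. A logic is \emph{cyclic} (cf.~\cite{KK06}) if it contains $p\to\Box\Di^{\le k}p$ for some $k\ge1$. All extensions of \lgc{KB} are cyclic.

\begin{theorem}\label{t:cyclic}
Every coherent cyclic logic is weakly transitive.
\end{theorem}

\begin{proof}
Let $\lgc L$ be coherent and contain $p\to\Box\Di^{\le k}p$. The set
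\[
\Sigma=\{y\le x,\ x\land z\eq\bot,\ \Di x\le x\}
\]
has a projection onto $y,z$, which we may write as one equation $\delta(y,z)\eq\top$. Let $m$ be the modal depth of $\delta$. Taking $x=\bot$ and $x=\top$ in $\Sigma$ shows that $\delta(\bot,z)\eq\top$ and $\delta(y,\bot)\eq\top$ are valid in $\V_{\lgc L}$. The truth of $\delta$ at a point depends only on the points reachable in at most $m$ steps. Therefore
\[
\neg\Di^{\le m}y\le\delta(y,z)\qquad\text{and}\qquad\neg\Di^{\le m}z\le\delta(y,z)
\]
are valid too.

By induction, cyclicity gives $x\le\Box^{\le m}\Di^{\le km}x$. Put $n=(k+1)m$ and $z=\neg\Di^{\le n}y$. Then
\[
\Di^{\le m}y\le\Box^{\le m}\Di^{\le n}y=\neg\Di^{\le m}z ,
\]
and so $\delta(y,z)=\top$. But $z\land\Di^{n+1}y\eq\bot$ is a consequence of $\Sigma$, hence of $\delta(y,z)\eq\top$. Thus $\Di^{n+1}y\le\Di^{\le n}y$.
\end{proof}

The proofs of Theorems~\ref{t:height} and~\ref{t:cyclic} work for finitely many unary modalities, with $\Di$ read as the join of the diamonds. In particular, every coherent tense logic is weakly transitive.

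\subsection{Logics with Long Chains}

We now use coherence to construct new algebras. A projection cannot detect a local change in the coloring of a long chain, so Lemma~\ref{l:ext} allows us to combine several colorings in one algebra. Long periodically colored chains are familiar from the failure of uniform interpolation for \lgc{S4}~\cite{GZ95,Vis96}. Building larger frames by amalgamation goes back to Maksimova~\cite{Mak79}.

We need two lemmas on transitive frames. The \emph{color} of a point under a valuation is the set of variables true there.

\begin{lemma}\label{l:recolor}
Let $(W,R)$ be a transitive frame, let $\Phi$ be a set of terms closed under subterms, and let $X,Z\subseteq W$ be disjoint sets with $X\times Z\subseteq R$. Let $v$ and $v'$ be valuations that agree outside $X$. Suppose that
\begin{enumerate}
\item[\rm(1)] under each of $v$ and $v'$, every point of $X$ has the color of some point of $Z$;
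\item[\rm(2)] if $\Di\varphi\in\Phi$ and some point of $X$ sees a point outside $X$ where $\varphi$ is true under $v$, then $\Di\varphi$ is true under $v$ throughout $Z$.
\end{enumerate}
Then $v$ and $v'$ satisfy the same equations between terms in $\Phi$.
\end{lemma}

\begin{proof}
For $u\in\{v,v'\}$, let $\tau_u\colon W\to W\setminus X$ fix the points outside $X$ and send each point of $X$ to a point of $Z$ with the same color under $u$. Both maps are onto $W\setminus X$. So it suffices to prove, by induction on $\varphi\in\Phi$ and for both choices of $u$, that $\varphi$ is true at $w$ under $u$ if and only if it is true at $\tau_u(w)$ under $v$.

Only the case of $\Di\varphi$ needs attention. If $w$ sees $w'$, then it sees $\tau_u(w')$ by transitivity. So, by the induction hypothesis, $\Di\varphi$ is true at $w$ under $u$ if and only if
\[
(*)_w\qquad w\text{ sees a point outside $X$ where $\varphi$ is true under }v .
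\]
This condition does not depend on $u$, which settles the case $w\notin X$. Let $w\in X$ and $z=\tau_u(w)$. If $(*)_w$ holds, then $\Di\varphi$ is true at $z$ under $v$, by (2). Conversely, if $\Di\varphi$ is true at $z$ under $v$, then $(*)_z$ holds, and $(*)_w$ follows by transitivity.
\end{proof}

\begin{lemma}\label{l:define}
Let $w_1,\dots,w_n$ be a strict chain in a transitive frame, and let $C=\{w_1,\dots,w_n\}$. Let $Y_1,\dots,Y_n$ be sets with $w_i\in Y_i$, $Y_i\cap Y_{i+1}=\emptyset$, and $Y_n\subseteq C$. Suppose that no point of $C$ sees a point of $(Y_1\cup\dots\cup Y_n)\setminus C$. Then $\{w_n\}$ belongs to the subalgebra of the complex algebra generated by $Y_1,\dots,Y_n$.
\end{lemma}

\begin{proof}
Put $S_1=Y_1$ and $S_{i+1}=Y_{i+1}\cap\Di S_i$. Clearly $w_i\in S_i$. We show by induction that $w_j\in S_i$ implies $j\ge i$. If $w_j\in S_{i+1}$, then $w_j$ sees a point of $S_i$, which must be some $w_l$ with $l\ge i$. Since $Y_i\cap Y_{i+1}=\emptyset$, we have $j\ne l$, and so $j>l$. As $S_n\subseteq C$, it follows that $S_n=\{w_n\}$.
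\end{proof}

Recall the axioms of bounded width, for $k\ge1$:
\[
\mathit{bw}_k\;=\;\bigwedge_{i\le k}\Di p_i\;\to\bigvee_{i,j\le k,\ i\ne j}\Di\bigl(p_i\land(p_j\lor\Di p_j)\bigr).
\]
An extension of \lgc{K4} has \emph{finite width} if it contains one of them. In the next theorem, $\lgc L$ itself need not be transitive.

\begin{theorem}\label{t:width}
Let $\lgc L$ be a coherent logic having transitive frames with arbitrarily long finite strict chains, for example one that admits finite chains. Then $\mathit{bw}_k\notin\lgc L$ for all $k$.
\end{theorem}

\begin{proof}
Fix $k$, put $c=k+2$, and let $\bar y$ consist of the variables $e,y_0,\dots,y_{k+1}$. For $j\le k$, define
\[
\Sigma_j=\{x_j\le y_j,\ e\le\Di x_j\}\cup\{y_i\land\Di x_j\eq\bot\mid i\le k,\ i\ne j\},
\]
and let $\Delta_j$ be a projection of $\Sigma_0\cup\dots\cup\Sigma_j$ onto $\bar y$. Let $\Phi$ be the finite set of subterms occurring in $\Delta_0,\dots,\Delta_k$.

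Take a transitive frame for $\lgc L$ with a strict chain $w_1,\dots,w_N$, where $N=(|\Phi|+2)c+1$. Let $u$ be the valuation that makes $y_{i\bmod c}$ true at $w_i$ for each $i$, and nothing else true anywhere. By transitivity, the set of terms $\Di\varphi\in\Phi$ true at $w_i$ under $u$ increases with $i$. So there is a multiple $a$ of $c$, with $2c\le a<N$, such that this set is the same for all $i$ with $a-c\le i\le a$.

For $j\le k$, define a valuation $v_j$ as follows. It agrees with $u$ on $w_1,\dots,w_{a-1}$, makes $y_j$ true at $w_a$ and $e$ true at $w_{a+1}$, and makes nothing else true. The point $w_a$ sees no $w_i$ with $i>a$, so $v_0$ and $u$ agree on the subframe generated by $w_a$. By the choice of $a$, Lemma~\ref{l:recolor} applies to $v_0$ and $v_j$, with
\[
X=\{w_a\},\qquad Z=\{w_{a-c},\dots,w_{a-1}\}.
\]
Hence $v_0,\dots,v_k$ all satisfy the same equations between terms in $\Phi$.

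Let $\m A_j\in\V_{\lgc L}$ be the algebra generated by $v_j(\bar y)$. Since $w_{a-1}$ has color $\{y_{k+1}\}$, consecutive points of $w_1,\dots,w_a$ have different colors under $v_j$. So $\{w_a\}\in A_j$ by Lemma~\ref{l:define}, and $x_j=\{w_a\}$ solves $\Sigma_j$ in $\m A_j$ over $v_j(\bar y)$.

We show by induction on $j$ that $\Sigma_0\cup\dots\cup\Sigma_j$ has a solution over $v_j(\bar y)$ in some extension $\m B_j\in\V_{\lgc L}$ of $\m A_j$. For $j=0$, take $\m B_0=\m A_0$. If the claim holds for $j-1$, then $v_{j-1}$ satisfies $\Delta_{j-1}$, and therefore so does $v_j$. Lemma~\ref{l:ext} gives an extension $\m B_j$ of $\m A_j$ in which $\Sigma_0\cup\dots\cup\Sigma_{j-1}$ is solved. The set $\Sigma_j$ is already solved in $\m A_j$, which completes the induction.

In $\m B_k$ we have $\bot\ne e\le\bigwedge_{i\le k}\Di x_i$. For $i\ne j$, we also have
\[
x_i\land(x_j\lor\Di x_j)\le y_i\land(y_j\lor\Di x_j)=\bot .
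\]
So $\m B_k$ refutes $\mathit{bw}_k$.
\end{proof}

\begin{corollary}\label{c:width}
An extension of \lgc{K4} of finite width is coherent if and only if it is locally tabular. In particular, \lgc{S4.3Grz} and \lgc{GL.3} are not coherent.
\end{corollary}

\begin{proof}
Transitive logics of finite width are Kripke complete~\cite{Fin74}. If such a logic is not locally tabular, then it has frames of unbounded height by Theorem~\ref{t:SS}(a), and Theorem~\ref{t:width} applies.
\end{proof}

For reflexive chains we can determine exactly which frames are forced by coherence. The logic \lgc{S4.2Grz} extends \lgc{S4Grz} with $\Di\Box p\to\Box\Di p$. It is the logic of the finite posets having a least and a greatest element~\cite{CZ97}.

\begin{theorem}\label{t:grz}
If $\lgc L$ is a coherent logic valid on all finite linear orders, then $\lgc L\subseteq\lgc{S4.2Grz}$.
\end{theorem}

\begin{proof}
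For a nonempty finite poset $P$ and $m,\ell\ge1$, let $\Fr(m,P,\ell)$ be the poset obtained by placing an $m$-element chain below $P$ and an $\ell$-element chain above it. Call $P$ \emph{good} if all the posets $\Fr(m,P,\ell)$ are frames for $\lgc L$. The one-point poset is good, and adding a new least element preserves goodness.

\medskip\noindent
\emph{Claim.} If $P$ is good, then so is the disjoint union $P\sqcup P$.

\medskip\noindent
\emph{Proof of Claim.} Fix $m$ and $\ell$. Let $\bar y$ consist of the variables
\[
e_1,\dots,e_m,\qquad f_1,\dots,f_{\ell-1},\qquad a,\qquad y_p,\,y'_p\quad(p\in P).
\]
Write $e=\bigvee_i e_i$ and $f=\bigvee_i f_i$. Let $\Delta$ be a projection onto $\bar y$ of
\[
\Sigma=\Bigl\{\,x_p\le y_p,\ \ \Di x_p\eq e\lor\bigvee_{q\le p}x_q\ \Bigm|\ p\in P\Bigr\},
\]
and let $\Phi$ be the set of subterms occurring in $\Delta$.

A \emph{block} is a chain with one point for each of the variables $a,y_p,y'_p$, in a fixed order with $a$ lowest. Each point of a block satisfies just its own variable. Let $D_n$ consist of one point satisfying just $a$, with $n$ blocks stacked below it. Consider the frame $\Fr(m,P,|D_n|+\ell-1)$ for $\lgc L$. Define $v$ on it by reading from the bottom upwards: the first $m$ points satisfy $e_1,\dots,e_m$ in turn, each $p\in P$ satisfies $y_p$, then comes $D_n$, and the last $\ell-1$ points satisfy $f_1,\dots,f_{\ell-1}$ in turn. Each point satisfies exactly one variable. Define $v'$ in the same way, except that $p$ satisfies $y'_p$ instead of $y_p$.

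The set of terms $\Di\varphi\in\Phi$ true at the lowest point of $D_n$ increases with $n$. Choose $n\ge1$ such that it is the same for $n-1$ and $n$. Then Lemma~\ref{l:recolor} applies with $X=P$ and with $Z$ the lowest block. Under $v$, the sets $x_p=\{p\}$ solve $\Sigma$. Hence $v$ satisfies $\Delta$, and so does $v'$.

Let $\m A$ be the algebra generated by $v'(\bar y)$, and let the variables in $\bar y$ now stand for their values under $v'$. By Lemma~\ref{l:ext}, some extension $\m B\in\V_{\lgc L}$ of $\m A$ contains a solution $(x_p)_{p\in P}$ of $\Sigma$. If $d$ is the lowest point of $D_n$, then $\{d\}\in A$ by Lemma~\ref{l:define}. So $\m A$ contains the elements $x'_p:=y'_p\land\Di\{d\}=\{p\}$, which satisfy
\[
\Di x'_p=e\lor\bigvee_{q\le p}x'_q .
\]

In $\m B$, the elements $e_i,x_p,x'_p,f_i$ are pairwise disjoint, since they lie below the values of distinct variables. They are also nonzero; for $x_p$, this follows from $\Di x_p\ge e\neq\bot$. Let $r$ be the complement of their join. Then $\bot\ne a\le r\le\neg f$ and $\Di a=\Di\neg f=\neg f$, so $\Di r=\neg f$. Moreover,
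\[
\Di e_i=\bigvee_{j\le i}e_j,\qquad \Di f_i=\neg f\lor\bigvee_{j\le i}f_j .
\]
Match the points of $\Fr(m,P\sqcup P,\ell)$ with these elements: the lower chain with $e_1,\dots,e_m$, the two copies of $P$ with the $x_p$ and the $x'_p$, and the upper chain with $r,f_1,\dots,f_{\ell-1}$. This gives a partition of $\top$ in which $\Di$ of each element is the join of the elements matched with the points at or below it. Hence the complex algebra of $\Fr(m,P\sqcup P,\ell)$ embeds into $\m B$, proving the claim.

\medskip
It follows that every full $2^k$-ary finite tree $T$, with its root at the bottom, is good. So $T$ with a top element added is a frame for $\lgc L$, being a generated subframe of $\Fr(1,T,1)$.

Now let $Q$ be a finite poset with a least and a greatest element. Choose such a $T$ with branching and height at least $|Q|$, and send its root to the least element of $Q$. If a node is sent to $q$, map its children onto the set of covers of $q$, or to $q$ itself if $q$ is greatest. All leaves are sent to the greatest element, and we send the added top there too. The result is a p-morphism onto $Q$. So $Q$ is a frame for $\lgc L$.
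\end{proof}

\begin{corollary}\label{c:grz}
Among the coherent extensions of \lgc{S4} that are not locally tabular, \lgc{S4.2Grz} is the greatest.
\end{corollary}

\begin{proof}
An extension of \lgc{S4} that is not locally tabular is valid on all finite linear orders~\cite{Mak75}. If it is coherent, it is contained in \lgc{S4.2Grz} by Theorem~\ref{t:grz}.

The logic \lgc{S4.2Grz} has infinite height, so it is not locally tabular. It has uniform interpolation~\cite{Mak14}; see also~\cite{Kur24}. Above \lgc{S4}, the equation $\psi\eq\top$ is a consequence of $\varphi\eq\top$ exactly when $\Box\varphi\to\psi$ is a theorem. Hence, if $\chi(\bar y)$ is a uniform post-interpolant of $\Box\varphi(\bar x,\bar y)$, then $\{\chi\eq\top\}$ is a projection of $\{\varphi\eq\top\}$. Coherence follows by Theorem~\ref{t:KM}.
\end{proof}

We close by returning to the conjecture from the introduction. By Theorems~\ref{t:height} and~\ref{t:SS}(b), a canonical coherent logic that is not locally tabular would have finite height, and the logic of its clusters would not be locally tabular. Theorem~\ref{t:general} alone cannot exclude this, because its conclusion does not imply local tabularity.

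\begin{example}
Let $\lgc L$ be the logic of the frames in which each point fails to see at most one point. This class is elementary, so $\lgc L$ is canonical. It contains the frame on $\N$ with $iRj$ if and only if $i\ne j+1$. There $\neg\Di\{j\}=\{j+1\}$, so $\lgc L$ is not locally tabular.

In any frame $(W,R)$ of the class, $\Di X=W$ whenever $|X|\ge2$. So $\Di$ changes value at most twice along a monotone sequence of sets. Fix sets $X_0\subseteq X_1\subseteq\cdots$ and values for $\bar u$. By induction on a term $t(x,\bar u)$, the index set splits into a number of intervals, bounded in terms of $t$ alone, on each of which
\[
t(X_i,\bar u)=(P\cap X_i)\cup(Q\setminus X_i)
\]
for some fixed sets $P$ and $Q$. Now let $t$ be increasing and $X_{i+1}=t(X_i,\bar u)$. For some $i$ bounded in terms of $t$, the indices $i$ and $i+1$ lie in one interval. Then $Q\subseteq X_{i+1}$, and so $X_{i+2}=X_{i+1}$. Thus every increasing term satisfies $t^n\eq t^{n+1}$ in $\V_{\lgc L}$ for some $n$.
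\end{example}

The conjecture therefore remains open outside the families covered above. We also do not know whether Theorem~\ref{t:cyclic} holds without cyclicity, that is, whether every coherent modal logic is weakly transitive.

\end{document}
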